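\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\Ka}{\mathbb K}
\newcommand{\proj}{\mathbb P}
\newcommand{\sHom}{\mathcal H\!\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cliff}{Cliff}

\begin{document}

\title{Clifford's theorem for Cohen--Macaulay curves}
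\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a projective Cohen--Macaulay curve, possibly reducible and non-reduced, with arbitrary singularities. We prove a Clifford inequality for the subcanonical sheaves on $C$, with a correction term computed from the arithmetic genera of the subcurves of $C$. The bound is attained on every connected reduced curve without smooth rational components. The correction vanishes on every 4-connected Gorenstein curve, and there equality holds only in the trivial and hyperelliptic cases. This frees a theorem of Franciosi and Tenni from the hypothesis of planar singularities, and corrects it in the non-reduced case.

For invertible sheaves on reduced Gorenstein curves we show that 3-connectedness suffices and 2-connectedness does not.

\medskip
\noindent{\bf Keywords:} algebraic curve, Clifford's theorem, subcanonical cluster, numerical connectedness

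\noindent{\bf Mathematics Subject Classification (2020)} 14H20, 14C20, 14H51
\end{abstract}

\section{Introduction}

One of the oldest facts about special divisors is that a linear series and its residual cannot both be large. On a smooth curve, Clifford's theorem \cite{Cl} gives
$$\dim|D|\le \frac{\deg D}{2}$$
for an effective special divisor $D$, with equality only for the zero divisor, the canonical divisors and the multiples of a hyperelliptic pencil. In this paper we study what becomes of this statement on an arbitrary projective Cohen--Macaulay curve.

For integral curves the theorem is known with no restriction on the singularities (see the appendix with Harris in \cite{EKS}, and \cite[Lemma 3.1]{KM}). Graph curves and ribbons were studied in \cite{BE} and \cite{EG}. For line bundles on semistable curves there are results of Caporaso \cite{Cap} and a sharp inequality of Christ \cite{Ch}. Choi and Chung \cite{CC} bound the sections of a semistable one-dimensional sheaf in terms of its Hilbert polynomial.

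The closest work is that of Franciosi and Tenni \cite{FT}, continued in \cite{Fr}. They call a cluster (a 0-dimensional subscheme) $S$ of a Gorenstein curve $C$ {\em subcanonical} if $\sI_S\omega_C$ has a generically invertible section. They call $C$ {\em $m$-connected} if
$$\theta(B):=\deg_B\omega_C-(2p_a(B)-2)\ge m$$
for every proper subcurve $B$. Theorem A of \cite{FT} concerns 2-connected curves which are reduced with planar singularities or lie on a smooth surface. It states that $h^0(\sI_S\omega_C)\le p_a(C)-\frac12\deg S$ for $S$ subcanonical, provided that (a) $S$ is Cartier, or (b) the divisor of some section of $\sI_S\omega_C$ avoids the singular points of $C_{\rm red}$, or (c) $C_{\rm red}$ is 4-connected. For non-reduced curves parts (b) and (c) need a correction: they fail for a triple elliptic curve on a del Pezzo surface (Example \ref{ex:dp}).

We make no assumption on the singularities or on the connectedness of $C$. A {\em subcanonical sheaf} is a subsheaf $\sF\subset\omega_C$ of finite colength which is generically generated by its global sections. On a Gorenstein curve these are the sheaves $\sI_S\omega_C$ with $S$ subcanonical. A {\em decomposition} of $C$ is a family of subcurves $B_1,\dots,B_n$, repetitions allowed, whose cycles add up to the cycle of $C$. We set
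$$\gamma(B_1,\dots,B_n)=p_a(C)+1-\sum_{i=1}^n\bigl(p_a(B_i)+1\bigr),$$
and we let $\gamma(C)$ be the minimum of these numbers over all decompositions with $n\ge2$ (so $\gamma(C)=+\infty$ if $C$ is integral). On a smooth surface $\gamma(B_1,\dots,B_n)=\sum_{i<j}B_i\cdot B_j-2(n-1)$.

The main theorem of the paper reads as follows.

\begin{thmA}
Let $C$ be a projective Cohen--Macaulay curve and let $\sF\subset\omega_C$ be a subcanonical sheaf of colength $d$. Then
$$h^0(C,\sF)\le p_a(C)-\frac d2+\frac12\max\{0,-\gamma(C)\}.$$

Suppose in addition that $C$ is Gorenstein and $\gamma(C)>0$; this holds for every 4-connected Gorenstein curve. Then every subcanonical cluster $S$ satisfies
$$h^0(C,\sI_S\omega_C)\le p_a(C)-\frac12\deg S,$$
with equality exactly in the following cases:
\begin{enumerate}
\item[(i)] $S=0$, or $S$ is a canonical divisor;
\item[(ii)] there is a finite morphism $\psi\colon C\to\proj^1$ of degree $2$, and $S$ is a sum of fibres of $\psi$.
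\end{enumerate}
\end{thmA}

In terms of the Clifford index $\cliff(\sF)=\deg\sF-2h^0(\sF)+2$, the first inequality says that $\cliff(\sF)\ge\min\{0,\gamma(C)\}$. The statement on 4-connected curves was known for reduced curves with planar singularities, by part (c) above. Here the curve may be non-reduced and of any embedding dimension. The number 4 cannot be lowered \cite[Example 5.2]{FT}, and without the Gorenstein hypothesis no degree of connectedness is enough (Example \ref{ex:nongor}). The inequalities extend to sheaves of arbitrary rank (Theorem \ref{thm:main} and Corollary \ref{cor:rank}).

The proof studies the pairing $H^0(\sF)\times\Hom(\sF,\omega_C)\to H^0(\omega_C)$. On an integral curve it has no zero divisors, and Hopf's lemma gives the result, as in \cite{EKS,KM}. When zero divisors occur we use them to break $\sF$ into smaller sheaves, much as in Xiao's proof of Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN}. The pieces need not have rank one on any subcurve, and the support of a piece may have larger multiplicity than the piece itself. To get around this we keep only one row and one column of the pairing. They span a space that is large enough, and they define a subcurve that is small enough.

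For reduced curves we find the minimal Clifford index exactly.

\begin{thmB}
Let $C$ be a connected reduced projective curve such that $\omega_C$ is generically generated by global sections. The minimal Clifford index of a subcanonical sheaf on $C$ is the minimum of $\gamma(B_1,\dots,B_n)$ over the decompositions into $n\ge1$ connected subcurves such that every $\omega_{B_i}$ is generically generated by global sections.

If no component of $C$ is isomorphic to $\proj^1$, this minimum is $\min\{0,\gamma(C)\}$. If moreover $C$ is nodal, Clifford's inequality holds for all subcanonical clusters if and only if the dual graph of $C$ has two edge-disjoint spanning trees.
\end{thmB}

For invertible sheaves less connectedness is needed.

\begin{thmC}
Let $C$ be a 3-connected reduced projective Gorenstein curve. Let $L$ be an invertible sheaf with $0\le\deg_\Gamma L\le\deg_\Gamma\omega_C$ for every irreducible component $\Gamma$. Then
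$$h^0(C,L)\le\frac{\deg L}{2}+1.$$
Equality holds if and only if $L\cong\Oh_C$, or $L\cong\omega_C$, or $L$ is pulled back by a finite morphism $C\to\proj^1$ of degree $2$.
\end{thmC}

For nodal curves this inequality needs only 2-connectedness \cite{Ch}; compare also part (a) above. For Gorenstein singularities the number 3 is optimal (Example \ref{ex:elliptic}). We do not know whether Theorem C holds for non-reduced 3-connected Gorenstein curves, and we neither recover nor contradict part (a) of the theorem of \cite{FT} for 2-connected curves. Our proofs do not depend on the results of \cite{FT}.

Section 2 contains the notation and the preliminary lemmas. Theorem A is proved in Section 3, and Theorems B and C in Section 4. The examples of Section 5 show the role of the hypotheses.

\section{Notation and preliminary results}

\subsection{Notation and conventions}

The ground field $\Ka$ is algebraically closed, of any characteristic. A {\em curve} is a nonempty projective Cohen--Macaulay scheme of pure dimension 1, and a {\em subcurve} is a closed subscheme which is a curve. Irreducible components carry the reduced structure. We put $p_a(C)=1-\chi(\Oh_C)$. All sheaves are coherent. A sheaf is {\em pure} if it has no nonzero subsheaf with finite support.

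The {\em cycle} of a sheaf $\sF$ on $C$ is $[\sF]=\sum_\Gamma\ell(\sF_{\eta})\,\Gamma$, where $\eta$ is the generic point of the component $\Gamma$ and $\ell$ denotes length. We write $[B]=[\Oh_B]$. The sum of the coefficients of $[\sF]$ is the {\em total multiplicity} of $\sF$. The degree $\deg_Z L$ of an invertible sheaf on a cycle $Z$ is defined by linearity, and the Riemann--Roch formula reads $\chi(\sF\otimes L)=\chi(\sF)+\deg_{[\sF]}L$.

We use the following facts on the dualizing sheaf (see \cite[\S2]{CFHR}). It is pure, and $H^1(\sF)$ is dual to $\Hom(\sF,\omega_C)$ for every $\sF$. For a subcurve $B$ we have $\omega_B=\sHom(\Oh_B,\omega_C)\subset\omega_C$. If $C$ is reduced, this is the subsheaf of sections vanishing at the generic points outside $B$. At a generic point $\eta$, the stalk $\omega_{C,\eta}$ is the injective hull of the residue field of $R=\Oh_{C,\eta}$. Matlis duality then gives
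\begin{equation}\label{eq:matlis}
\ell(M)=\ell(R/\Ann M)\qquad\text{for every submodule }M\subset\omega_{C,\eta}.
\end{equation}
In particular $[\omega_C]=[C]$.

The minimum defining $\gamma(C)$ exists when $C$ is not integral. Indeed $p_a(B)\le h^1(\Oh_B)\le h^1(\Oh_C)$ for every subcurve $B$, and the number of terms of a decomposition is at most the total multiplicity of $C$.

If $C$ is Gorenstein we have $\theta(B)=\deg_B\omega_C+2\chi(\Oh_B)$ and $\theta(C)=0$, and we write $L^*=\omega_C\otimes L^{-1}$ for $L$ invertible. As in \cite{FT}, $m$-connectedness is tested on {\em all} proper subcurves. In \cite[Definition 3.1]{CFHR} only generically Gorenstein subcurves are tested. The two notions agree for reduced curves and for curves on smooth surfaces. In general the second is weaker, and it does not suffice for Theorem A (Example \ref{ex:gg}).

\subsection{Preliminary results on curves and bilinear maps}

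\begin{theorem}[{\cite[Theorem 3.3]{CFHR}}]\label{thm:cfhr}
Let $C$ be a 2-connected Gorenstein curve. Then $h^0(\Oh_C)=1$, and $\omega_C$ is globally generated unless $C\cong\proj^1$.
\end{theorem}

\begin{lemma}\label{lem:gamma}
Let $C$ be a Gorenstein curve. For every decomposition,
\begin{equation}\label{eq:gamma}
\gamma(B_1,\dots,B_n)=2+\frac12\sum_{i=1}^n\bigl(\theta(B_i)-4\bigr).
\end{equation}
If $C$ is 4-connected then $\gamma(C)\ge2$. If $\gamma(C)>0$ then $C$ is 3-connected.
\end{lemma}

\begin{proof}
For every subcurve $B$, including $C$ itself,
\begin{equation}\label{eq:genus}
p_a(B)+1=\tfrac12\deg_B\omega_C-\tfrac12\bigl(\theta(B)-4\bigr).
\end{equation}
This gives (\ref{eq:gamma}) and the assertion on 4-connected curves.

Let $B$ be a proper subcurve and let $\sJ=\Ann\sI_B\cong\omega_B\otimes\omega_C^{-1}$. Then $[\sJ]=[B]$ and $\chi(\sJ)=\chi(\Oh_B)-\theta(B)$. The sheaf $\Oh_C/\sJ$ embeds in $\sHom(\sI_B,\Oh_C)$, so it is pure. Hence $\sJ$ defines a subcurve $B'$ with $[B]+[B']=[C]$ and
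\begin{equation}\label{eq:link}
\chi(\Oh_B)+\chi(\Oh_{B'})-\chi(\Oh_C)=\theta(B).
\end{equation}
It follows that $\gamma(C)\le\gamma(B,B')=\theta(B)-2$.
\end{proof}

Consider now a bilinear map $V\times W\to H$, $(s,\varphi)\mapsto s\varphi$, where $V$ and $W$ are nonzero vector spaces of finite dimension. It has {\em no zero divisors} if $s\varphi\ne0$ whenever $s\neq0$ and $\varphi\ne0$. In this case {\em Hopf's lemma} says that the span $VW$ of the products satisfies
$$\dim VW\ge\dim V+\dim W-1,$$
because the projectivized kernel of $V\otimes W\to H$ misses the Segre variety. We need a refinement. In characteristic 0 it follows from generic smoothness, but the proof below works in any characteristic.

\begin{lemma}\label{lem:hopf}
If $V\times W\to H$ has no zero divisors, there are $s\in V$ and $\varphi\in W$ such that $\dim(sW+V\varphi)=\dim V+\dim W-1$.
\end{lemma}

\begin{proof}
For $x=(s,\varphi)\in V\oplus W$ define $T_x\colon V\oplus W\to H$ by $T_x(s',\varphi')=s'\varphi+s\varphi'$. This map depends linearly on $x$. Its image is $sW+V\varphi$ and its kernel contains $(s,-\varphi)$. We show by induction on $\dim V+\dim W$ that the kernel has dimension 1 for general $x$.

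Choose $x$ with $s\neq0$, $\varphi\neq0$ and $T_x$ of maximal rank. Put $U=\im T_x$ and
$$V_1=\{s'\in V: s'W\subset U\},\qquad W_1=\{\varphi'\in W: V\varphi'\subset U\}.$$
Then $s\in V_1$ and $\varphi\in W_1$. If $V_1=V$ then $VW=U$, and Hopf's lemma concludes the proof.

Suppose $V_1\ne V$ and let $z\in V_1\oplus W_1$ be general. Then $T_z$ has maximal rank, since $T_x$ does. Its image lies in $U$, hence equals $U$. For every $y\in V\oplus W$ we have $T_y(\ker T_z)\subset U$, for otherwise $T_z+tT_y$ would have larger rank for general $t\in\Ka$. Letting $y$ run through $0\oplus W$ and $V\oplus0$, we get $\ker T_z\subset V_1\oplus W_1$. By induction, applied to $V_1\times W_1\to H$, this kernel has dimension 1.
\end{proof}

On reduced curves we also use the linear version of Kneser's theorem due to Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}. It states that nonzero subspaces $V,W$ of the algebra $\Ka^N$, with coordinatewise multiplication, satisfy
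$$\dim VW\ge\dim V+\dim W-\dim\{a\in\Ka^N: aVW\subset VW\}.$$
For a space $V$ of rational functions or sections on a reduced curve, $V_{|B}$ denotes its image under restriction to the generic points of a subcurve $B$.

\begin{lemma}\label{lem:kneser}
Let $C$ be a reduced curve. Let $V,W$ be finite dimensional spaces of rational functions on $C$, with $V_{|\Gamma}\neq0$ and $W_{|\Gamma}\neq0$ for every component $\Gamma$. Then there is a decomposition $B_1,\dots,B_n$ of $C$ such that
$$VW=\bigoplus_{i=1}^n (VW)_{|B_i}\qquad\text{and}\qquad\dim V+\dim W\le\dim VW+n.$$
\end{lemma}

\begin{proof}
Let $U=VW$, and choose $u\in U$ nonzero on every component. Choose $N$ so large that, for every component $\Gamma$, a nonzero element of $V_{|\Gamma}$, $W_{|\Gamma}$ or $U_{|\Gamma}$ has fewer than $N$ zeros. Let $\Sigma$ consist of $2N$ smooth points of $C$ on each component, at which the elements of $V$ and $W$ are regular and $u$ does not vanish. Evaluation on $\Sigma$ is injective on $V$, on $W$ and on $\bigoplus_\Gamma U_{|\Gamma}$.

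The stabilizer of $U$ in $\Ka^\Sigma$ is a subalgebra, so it is spanned by the characteristic functions $e_1,\dots,e_n$ of a partition of $\Sigma$. The theorem just quoted gives $\dim V+\dim W\le\dim U+n$. Each $e_iu$ is the evaluation of some $u_i\in U$. On a given component, one of $u_i$ and $u-u_i$ has at least $N$ zeros, and so vanishes identically. Thus $e_i$ comes from the characteristic function of a subcurve $B_i$. By the injectivity of evaluation, this function stabilizes $U$.
\end{proof}

After choosing trivializations at the generic points, the lemma applies equally to spaces of sections of pure sheaves with cycle $[C]$.

\subsection{Totally special sheaves and Clifford index}

For a sheaf $\sF$ on a curve $C$ put
$$\tau(\sF)=h^0(\sF)+h^1(\sF).$$
For a subsheaf $\sF'\subset\sF$, the long exact sequence gives $\tau(\sF)\le\tau(\sF')+\tau(\sF/\sF')$. If $[\sF]=r[C]$ we set $\deg\sF=\chi(\sF)-r\chi(\Oh_C)$. For $r=1$ the Clifford index is
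\begin{equation}\label{eq:cliff}
\cliff(\sF)=\deg\sF-2h^0(\sF)+2=p_a(C)+1-\tau(\sF).
\end{equation}
If $\sF\subset\omega_C$ has colength $d$, then $\cliff(\sF)=2p_a(C)-d-2h^0(\sF)$. On a Gorenstein curve, $\cliff(L)=\cliff(L^*)$ by duality.

\begin{definition}
A sheaf $\sF$ is {\em totally special} if it has the following two properties:
\begin{enumerate}
\item[(Q)] $H^0(\sQ)\ne0$ for every nonzero quotient $\sQ$ of $\sF$;
\item[(S)] $H^1(\sP)\ne0$ for every nonzero subsheaf $\sP$ of $\sF$.
\end{enumerate}
It is {\em degenerate} if $\varphi(s)=0$ for some nonzero $s\in H^0(\sF)$ and some nonzero $\varphi\in\Hom(\sF,\omega_C)$.
\end{definition}

Property (Q) passes to quotients. It also passes to extensions: a nonzero quotient of $\sF$ either contains a nonzero quotient of $\sF'\subset\sF$, or is a quotient of $\sF/\sF'$. It holds when $\sF$ is generically generated by global sections, since a quotient which kills all these sections has finite support.

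Property (S) passes to subsheaves and implies purity. By duality it holds for $\omega_C^{\oplus N}$. In particular {\em every subcanonical sheaf is totally special}.

\begin{lemma}\label{lem:torsion}
Let $\sG$ be a sheaf on $C$.
\begin{enumerate}
\item[(i)] There is $\sG'\subset\sG$ such that $H^1(\sG')=0$ and $\sG/\sG'$ satisfies {\rm(S)}.
\item[(ii)] There is $\sG''\subset\sG$ such that $\sG''$ satisfies {\rm(Q)} and $H^0(\sG/\sG'')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sG'$ maximal among the subsheaves with $H^1=0$. If $\sG'\subset\sP\subset\sG$ and $H^1(\sP/\sG')=0$, then $H^1(\sP)=0$, so $\sP=\sG'$.

Take $\sG''$ maximal among the subsheaves satisfying (Q). A nonzero section of $\sG/\sG''$ would generate a sheaf satisfying (Q), whose preimage in $\sG$ would contradict maximality.
\end{proof}

\section{Clifford's theorem}

This section is devoted to Theorem A. The first two lemmas treat degenerate and non-degenerate sheaves respectively, on an arbitrary curve $C$. Together they give the general inequality. We then turn to the case of equality on Gorenstein curves.

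\begin{lemma}\label{lem:split}
Let $\sF$ be totally special and degenerate. Then there are nonzero totally special sheaves $\sF_1,\sF_2$ with
$$[\sF_1]+[\sF_2]\le[\sF]\qquad\text{and}\qquad\tau(\sF)\le\tau(\sF_1)+\tau(\sF_2).$$
\end{lemma}

\begin{proof}
Let $\varphi(s)=0$ with $s$ and $\varphi$ nonzero, and let $\sP=\Oh_Cs\subset\sF$. The map $\varphi$ factors through $\sF/\sP$, so $H^1(\sF/\sP)\ne0$.

By Lemma \ref{lem:torsion}(i) there is $\sP\subset\sF'\subset\sF$ such that $H^1(\sF'/\sP)=0$ and $\sF_2:=\sF/\sF'$ satisfies (S). Necessarily $\sF'\neq\sF$. As a quotient of $\sF$, the sheaf $\sF_2$ also satisfies (Q).

By Lemma \ref{lem:torsion}(ii) there is $\sP\subset\sF_1\subset\sF'$ such that $\sF_1/\sP$ satisfies (Q) and $H^0(\sF'/\sF_1)=0$. The nonzero sheaf $\sF_1$ satisfies (Q), because $\sP$ and $\sF_1/\sP$ do. It satisfies (S) as a subsheaf of $\sF$.

Finally $H^1(\sF'/\sF_1)=0$, because $\sF'/\sF_1$ is a quotient of $\sF'/\sP$. So $\tau(\sF'/\sF_1)=0$, and both inequalities follow from the filtration $\sF_1\subset\sF'\subset\sF$.
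\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $\sF\neq0$ be totally special and not degenerate. Then there is a subcurve $B$ such that $\Oh_B$ is totally special and
$$[B]\le[\sF],\qquad\tau(\sF)\le\tau(\Oh_B).$$
\end{lemma}

\begin{proof}
The spaces $V=H^0(\sF)$ and $W=\Hom(\sF,\omega_C)$ are nonzero. By Lemma \ref{lem:hopf} there are $s\in V$ and $\varphi\in W$ such that
$$U=\{\varphi'(s)+\varphi(s'):s'\in V,\ \varphi'\in W\}\subset H^0(\omega_C)$$
has dimension $\tau(\sF)-1\geq 1$. Let $B$ be the subscheme defined by the annihilator of $U$. A basis of $U$ embeds $\Oh_B$ in a direct sum of copies of $\omega_C$. Hence $B$ is a subcurve and $\Oh_B$ is totally special. Moreover $U\subset\Hom(\Oh_B,\omega_C)$, so
$$\tau(\Oh_B)\ge1+\dim U=\tau(\sF).$$

It remains to compare the cycles. Let $\eta$ be a generic point of $C$ and let $R=\Oh_{C,\eta}$. Let $I,J\subset R$ be the annihilators of the germs of $s$ and $\varphi$, and put $M=\varphi(\sF_\eta)$. Then $\ell(R/I)=\ell(Rs)$, and $\ell(R/J)=\ell(M)$ by (\ref{eq:matlis}). The ideal $I\cap J$ kills $U$, and the ideal $I+J$ kills $\varphi(s)$. Therefore
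\begin{align*}
\ell(\Oh_{B,\eta})\le\ell\bigl(R/(I\cap J)\bigr)&=\ell(R/I)+\ell(R/J)-\ell\bigl(R/(I+J)\bigr)\\
&\le\ell(Rs)+\ell\bigl(M/R\varphi(s)\bigr)\\
&\le\ell(Rs)+\ell(\sF_\eta/Rs)=\ell(\sF_\eta).\qedhere
\end{align*}
\end{proof}

All the inequalities of Theorem A come from the next result.

\begin{theorem}\label{thm:main}
Let $\sF\ne0$ be a totally special sheaf on a curve $C$. Then there are subcurves $B_1,\dots,B_n$ with $h^0(\Oh_{B_i})=1$ such that
$$\sum_{i=1}^n[B_i]=[\sF]\qquad\text{and}\qquad h^0(\sF)+h^1(\sF)\le\sum_{i=1}^n\bigl(p_a(B_i)+1\bigr).$$
If $\sF$ is degenerate, they can be chosen with $n\ge2$.
\end{theorem}

\begin{proof}
It is enough to find such a family with $\sum[B_i]\le[\sF]$. Indeed we can complete it by adding irreducible components $\Gamma$, which have $h^0(\Oh_\Gamma)=1$ and $p_a(\Gamma)+1>0$. We use induction on the total multiplicity of $\sF$, which is positive since $\sF$ is pure.

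If $\sF$ is degenerate, the sheaves $\sF_1$ and $\sF_2$ of Lemma \ref{lem:split} have smaller total multiplicity. We apply the induction hypothesis to both and join the two families.

If $\sF$ is not degenerate, take $B$ as in Lemma \ref{lem:cyclic}. If $h^0(\Oh_B)=1$, then $\tau(\Oh_B)=p_a(B)+1$ and we are done. Otherwise choose $a\in H^0(\Oh_B)\setminus\Ka$. It acts on the nonzero space $\Hom(\Oh_B,\omega_C)$, where it has an eigenvector $\varphi$, with eigenvalue $\lambda$ say. Then $\varphi(a-\lambda)=0$, so $\Oh_B$ is degenerate. Its total multiplicity is at most that of $\sF$, so the previous paragraph applies to $\Oh_B$ and gives the required family.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $C$ be a 4-connected Gorenstein curve and let $\sF$ be a sheaf with $[\sF]=r[C]$. Assume that $\sF$ is totally special, or that all subsheaves $\sP$ and all quotients $\sQ$ of $\sF$ satisfy
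$$2\chi(\sP)\le\deg_{[\sP]}\omega_C,\qquad -2\chi(\sQ)\le\deg_{[\sQ]}\omega_C.$$
Then $h^0(\sF)\le\frac12\deg\sF+r$.
\end{corollary}

When $\omega_C$ is ample, the second hypothesis holds for every sheaf which is semistable with respect to $\omega_C$ and has $0\le\deg\sF\le r(2p_a(C)-2)$.

\begin{proof}
By Lemma \ref{lem:torsion}, $\sF$ has a filtration with three successive factors $\sP,\sG,\sQ$, where $\sP$ is a subsheaf with $H^1(\sP)=0$, $\sG$ is totally special, and $\sQ$ is a quotient with $H^0(\sQ)=0$. If $\sF$ is totally special then $\sP=\sQ=0$.

Apply Theorem \ref{thm:main} to $\sG$, if it is nonzero. At most $r$ of the $B_i$ equal $C$, and the others have $\theta(B_i)\ge4$. So (\ref{eq:genus}) gives $\tau(\sG)\le\frac12\deg_{[\sG]}\omega_C+2r$. Hence
$$\tau(\sF)\le\chi(\sP)+\tau(\sG)-\chi(\sQ)\le\tfrac12\deg_{[\sF]}\omega_C+2r=r\bigl(p_a(C)+1\bigr).$$
We conclude by $2h^0(\sF)=\tau(\sF)+\chi(\sF)$.
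\end{proof}

We come to the case of equality. In the next two lemmas $C$ is a 3-connected Gorenstein curve of arithmetic genus $g\ge1$. By Theorem \ref{thm:cfhr}, $h^0(\omega_C)=g$ and $\omega_C$ is globally generated.

A subcanonical cluster $S$ gives inclusions $\Oh_C\subset\sI_S\omega_C\subset\omega_C$, so $0\le\deg S\le2g-2$. We call $S$ {\em trivial} if its degree is $0$ or $2g-2$, that is, if $S$ is zero or a canonical divisor. In that case $\cliff(\sI_S\omega_C)=0$. We call an invertible sheaf $L$ {\em extremal} if $\cliff(L)=0$ and both $L$ and $L^*$ are ample and globally generated. Then $L^*$ is extremal too.

\begin{lemma}\label{lem:extremal}
Let $S$ be a nontrivial subcanonical cluster. If $L=\sI_S\omega_C$ is not degenerate and $\cliff(L)=0$, then $L$ is invertible and extremal.
\end{lemma}

\begin{proof}
Let $V=H^0(L)$ and $W=\Hom(L,\omega_C)$. By (\ref{eq:cliff}) we have $\dim V+\dim W=g+1$, so $VW=H^0(\omega_C)$ by Hopf's lemma. Thus at any given point some $\varphi(s)$ generates $\omega_C$. Near this point $\varphi$ is surjective. It is then an isomorphism there, because $L$ is pure and $[L]=[\omega_C]$. So $L$ is invertible, and $L$ and $L^*$ are globally generated. Neither is isomorphic to $\Oh_C$, so $\dim V\geq2$, $\dim W\ge2$ and $g\ge3$.

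Let $\Gamma$ be a component. We have $\deg_\Gamma\omega_C>0$: this is clear if $\Gamma=C$, and otherwise it follows from $\theta(\Gamma)\ge3$. Hence the restriction of $H^0(\omega_C)$ to $\Gamma$ has rank at least 2. Suppose that $\deg_\Gamma L=0$. Then the sections of $L$ vanishing on $\Gamma$ form a hyperplane $V_0\ne0$ of $V$. The space $V_0W$ vanishes on $\Gamma$ and, by Hopf's lemma, has dimension at least $g-1$. This is a contradiction. So $L$ is ample, and by symmetry so is $L^*$.
\end{proof}

The next lemma adapts Saint-Donat's argument \cite{SD}, which is also used in \cite[Lemmas 3.1 and 3.3]{FT}. We state it in a form that will serve for Theorem C as well.

\begin{lemma}\label{lem:hyper}
Let $\mathfrak S$ be the set of all subcanonical clusters; if $C$ is reduced, $\mathfrak S$ may instead be the set of subcanonical Cartier divisors. Assume that for every nontrivial $S\in\mathfrak S$, either $\cliff(\sI_S\omega_C)>0$ or $\sI_S\omega_C$ is extremal.

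If an extremal sheaf exists, then there is a finite morphism $\psi\colon C\to\proj^1$ of degree $2$, and every extremal sheaf is a pull-back by $\psi$.
\end{lemma}

\begin{proof}
{\bf Step 1: construction of $\psi$.}
Let $L$ be extremal of minimal degree. The systems $|L|$ and $|L^*|$ define finite morphisms. Fix a point $P\in C$. If $C$ is reduced, choose it so that the fibres of both morphisms through $P$ consist of smooth points. Let $s\in H^0(L)$ and $\varphi\in H^0(L^*)$ be general among the sections vanishing at $P$. They vanish on no component, and at no singular point if $C$ is reduced. Let $D$ and $D'$ be their divisors.

Define clusters $R$ and $U$ by $\sI_R=\sI_D+\sI_{D'}$ and $\sI_U=\sI_D\cap\sI_{D'}$. Both are contained in the canonical divisor $D+D'$, so both belong to $\mathfrak S$. The exact sequence
$$0\to\sI_U\omega_C\to\sI_D\omega_C\oplus\sI_{D'}\omega_C\to\sI_R\omega_C\to0$$
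and (\ref{eq:cliff}) give
$$\cliff(\sI_U\omega_C)+\cliff(\sI_R\omega_C)\le\cliff(L^*)+\cliff(L)=0.$$
Both terms on the left are nonnegative, so both vanish. The cluster $R$ is nontrivial, since $P\in R\subset D$ and $\deg D<2g-2$. Therefore $R$ is Cartier and $\Oh_C(R)$ is extremal. By minimality $R=D$, that is, $D\subset D'$.

It follows that $2D\in\mathfrak S$. Since $\varphi$ is general in a hyperplane of $H^0(L^*)$, it also follows that $h^0(L^*(-D))\ge h^0(L^*)-1$. Hence
$$0\le\cliff(\sI_{2D}\omega_C)=\cliff(L^*(-D))\le\cliff(L^*)-\deg L+2=2-\deg L.$$
As $\deg L=2h^0(L)-2$ is positive, we get $\deg L=h^0(L)=2$. Thus $|L|$ defines a finite morphism $\psi\colon C\to\proj^1$ of degree 2.

\medskip
{\bf Step 2: the other extremal sheaves.}
For such a double cover we have (see \cite[Lemma 3.5]{CFHR})
\begin{equation}\label{eq:hyp}
\psi_*\Oh_C\cong\Oh_{\proj^1}\oplus\Oh_{\proj^1}(-g-1),\qquad\omega_C\cong\psi^*\Oh_{\proj^1}(g-1).
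\end{equation}
So for $b\le g$ every section of $\psi^*\Oh_{\proj^1}(b)$ comes from $\proj^1$.

Let $M$ be extremal, and let $f,f'$ be the morphisms defined by $|M|,|M^*|$. The composition of $(f,f')$ with the Segre embedding is given by sections of $\omega_C$. It therefore equals $j\circ\psi$ for some morphism $j$ defined on $\proj^1$. Since $\psi$ is surjective, $j$ maps $\proj^1$ into the Segre variety. Hence $f$ factors through $\psi$, and $M$ is a pull-back.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
A subcanonical sheaf $\sF$ is totally special and has cycle $[C]$. By Theorem \ref{thm:main} and (\ref{eq:cliff}) there is a decomposition of $C$ with
$$\cliff(\sF)\ge\gamma(B_1,\dots,B_n).$$
If $n=1$, then $B_1=C$ and the right hand side is 0. If $n\ge2$, it is at least $\gamma(C)$. This proves the first inequality. It also shows that $\cliff(\sF)\ge\gamma(C)$ when $\sF$ is degenerate.

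By Lemma \ref{lem:gamma}, a 4-connected Gorenstein curve has $\gamma(C)>0$. Let now $C$ be any Gorenstein curve with $\gamma(C)>0$, and let $S$ be subcanonical. The second inequality is a special case of the first. The curve is 3-connected by Lemma \ref{lem:gamma}, and $g=p_a(C)=h^0(\omega_C)\ge1$.

A subcanonical sheaf of Clifford index 0 cannot be degenerate, since $\gamma(C)>0$. By Lemma \ref{lem:extremal}, the hypothesis of Lemma \ref{lem:hyper} therefore holds. So if $S$ is nontrivial and gives equality, then $S$ is Cartier and $\Oh_C(S)\cong\psi^*\Oh_{\proj^1}(b)$, where $\psi$ has degree 2 and $0<b<g-1$. By (\ref{eq:hyp}) the section defining $S$ comes from $\proj^1$, so $S$ is a sum of fibres.

Conversely, trivial clusters give equality. If a subcanonical $S$ is a sum of $b$ fibres, then $h^0(\sI_S\omega_C)=g-b$ by (\ref{eq:hyp}), which is again equality.
\end{proof}

\begin{remark}\label{rem:low}
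Let $C$ be an $m$-connected Gorenstein curve of total multiplicity $N$, with $m\le4$. Then (\ref{eq:gamma}) gives $\gamma(C)\ge2-\frac12(4-m)N$. So the correction term in Theorem A is at most $\max\{0,\frac{N-2}2\}$ for $m=2$, and at most $\max\{0,\frac{N-4}4\}$ for $m=3$.
\end{remark}

\section{Clifford's theorem for reduced curves}

In this section $C$ is reduced. A decomposition is then a partition of the set of components, and Lemma \ref{lem:kneser} is available.

\begin{proof}[\bf Proof of Theorem B]
Call a decomposition {\em admissible} if every $B_i$ is connected and every $\omega_{B_i}$ is generically generated by global sections. In this case $\bigoplus\omega_{B_i}\subset\omega_C$ is a subcanonical sheaf with $\tau=\sum(p_a(B_i)+1)$. Its Clifford index is $\gamma(B_1,\dots,B_n)$.

Conversely, let $\sF$ be subcanonical. Apply Lemma \ref{lem:kneser} to $V=H^0(\sF)$ and $W=\Hom(\sF,\omega_C)$. Each summand $(VW)_{|B_i}$ of $VW$ lies in $H^0(\omega_{B_i})$ and is nonzero on every component of $B_i$. Hence the connected components $B'_j$ of the $B_i$ form an admissible decomposition, and
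$$\tau(\sF)\le\sum_i\bigl(h^0(\omega_{B_i})+1\bigr)\le\sum_j\bigl(p_a(B_j')+1\bigr).$$
By (\ref{eq:cliff}) this proves the first assertion.

If no component is isomorphic to $\proj^1$, then $H^0(\omega_\Gamma)\ne0$ for every component $\Gamma$. So every decomposition into connected subcurves is admissible. Replacing a disconnected $B_i$ by its connected components lowers $\gamma(B_1,\dots,B_n)$. The minimum is therefore $\min\{0,\gamma(C)\}$.

If $C$ is nodal, then $\gamma(B_1,\dots,B_n)=e-2(n-1)$, where $e$ counts the edges of the dual graph joining different parts. The theorem of Tutte \cite{Tu} and Nash-Williams \cite{NW} states that a finite multigraph has $k$ edge-disjoint spanning trees if and only if, for every partition of its vertices into $n$ parts, at least $k(n-1)$ edges join different parts. The case $k=2$ gives the last assertion.
\end{proof}

\begin{remark}
Let $C$ be connected, reduced and Gorenstein, with no component isomorphic to $\proj^1$. If $\gamma(C)\le0$, some sheaf $\bigoplus\omega_{B_i}$ with $n\ge2$ has Clifford index at most 0, and it is not invertible. So for these curves the condition $\gamma(C)>0$ is necessary, as well as sufficient, for the second part of Theorem A.
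\end{remark}

\begin{proof}[\bf Proof of Theorem C]
Put $g=p_a(C)$. The hypothesis on $L$ forces $g\ge1$. By Theorem \ref{thm:cfhr}, $h^0(\omega_C)=g$ and $\omega_C$ is globally generated.

For a subcurve $B$, let $V(B)\subset H^0(L)$ be the space of sections vanishing on all components outside $B$. Put
$$\alpha(B)=2\dim V(B)-\deg_BL,\qquad\alpha(\emptyset)=0.$$
The space $V(B)=H^0(\omega_B\otimes(L^*)^{-1})$ is dual to $H^1(B,L^*)$. So Riemann--Roch on $B$ gives
\begin{equation}\label{eq:alpha}
2h^0(B,L^*)-\deg_BL^*=\alpha(B)+\theta(B).
\end{equation}

\medskip
{\bf Step 1: if $\cliff(L)\le0$, then $\cliff(L)=0$ and $L,L^*$ are globally generated.}
We have $\alpha(C)=2-\cliff(L)>0$. Let $B_1$ be a minimal subcurve with $\alpha(B_1)>0$, and put $V=V(B_1)$. For every subcurve $B\subset B_1$ the kernel of $V\to V_{|B}$ is $V(B_1-B)$. By minimality,
\begin{equation}\label{eq:V}
2\dim V_{|B}-\deg_BL=\alpha(B_1)-\alpha(B_1-B)\ge1.
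\end{equation}

For $B\subset B_1$, let $W(B)\subset H^0(B_1,L^*)$ be the space of sections vanishing on $B_1-B$. By (\ref{eq:alpha}) we have $2\dim W(B_1)>\deg_{B_1}L^*$. Let $B_2\subset B_1$ be a minimal subcurve with $2\dim W(B_2)>\deg_{B_2}L^*$, and put $W=W(B_2)$. As before, every subcurve $B\subset B_2$ satisfies
\begin{equation}\label{eq:W}
2\dim W_{|B}-\deg_BL^*\ge1.
\end{equation}
The degrees of $L$ and $L^*$ on the components are nonnegative, so $V$ and $W$ are nonzero on each component of $B_2$.

We have $V_{|B_2}W_{|B_2}\subset H^0(\omega_{B_2})$. Choose a minimal subcurve $B\subset B_2$ with $V_{|B}W_{|B}\subset H^0(\omega_B)$. By minimality $B$ is connected, and Lemma \ref{lem:kneser} applied on $B$ must give $n=1$. Thus
\begin{equation}\label{eq:VW}
\dim V_{|B}+\dim W_{|B}\le\dim (V_{|B}W_{|B})+1\le p_a(B)+1.
\end{equation}
Adding (\ref{eq:V}) and (\ref{eq:W}), we obtain $\deg_B\omega_C+2\le2p_a(B)+2$, that is, $\theta(B)\le2$. Since $C$ is 3-connected, $B=C$. Hence $V=H^0(L)$ and $W=H^0(L^*)$.

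By assumption $\dim V+\dim W\ge g+1$, so equality holds throughout (\ref{eq:VW}). This means that $\cliff(L)=0$ and $VW=H^0(\omega_C)$. In particular $L$ and $L^*$ are globally generated.

\medskip
{\bf Step 2: if $\cliff(L)=0$ and $L\not\cong\Oh_C,\omega_C$, then $L$ is extremal.}
By Step 1 and symmetry it suffices to show that $L$ is ample. Otherwise the nonconstant morphism defined by $|L|$ contracts a component to a point $x$. Let $B$ be the union of the components not contracted to $x$. It is a proper subcurve. The space $V(B)$ is the hyperplane of linear forms vanishing at $x$, and it is nonzero on every component of $B$. Since $\deg_BL=\deg L$, we have $\alpha(B)=0$.

Choose $s\in V(B)$ generating $\omega_B\otimes(L^*)^{-1}$ outside a finite set $Z\subset B$. Choose $\varphi\in H^0(B,L^*)$ vanishing at no point of $Z$ and on no component of $B$. If $s\varphi'=s'\varphi$ with $s'\in V(B)$ and $\varphi'\in H^0(B,L^*)$, then the function $s'/s=\varphi'/\varphi$ is regular on all of $B$. So the subspaces $sH^0(B,L^*)$ and $V(B)\varphi$ of $H^0(\omega_B)$ meet in dimension at most $h^0(\Oh_B)$. This gives
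$$\dim V(B)+h^0(B,L^*)\le h^0(\Oh_B)+h^1(\Oh_B).$$
By (\ref{eq:alpha}) the left hand side equals $\theta(B)-\chi(\Oh_B)$. Thus $\theta(B)\le2h^0(\Oh_B)$. But $\theta$ is additive on the connected components of $B$, so 3-connectedness gives $\theta(B)\ge3h^0(\Oh_B)$, a contradiction.

\medskip
{\bf Step 3: conclusion.}
Step 1 proves the inequality. For a subcanonical Cartier divisor $S$, the sheaf $\sI_S\omega_C$ satisfies the degree hypothesis of the theorem. By Steps 1 and 2 we can therefore apply Lemma \ref{lem:hyper} to the set of these divisors. Together with Step 2, it shows that equality occurs only in the cases listed. In these cases equality does hold, by (\ref{eq:hyp}) for the pull-backs.
\end{proof}

\section{Examples}

The first example shows that Theorem A is sharp on some non-reduced curves, and gives the correction to \cite{FT} mentioned in the introduction. The other three show that the hypotheses of Theorems A and C cannot be weakened in the obvious ways. We work over $\mathbb C$.

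\begin{example}\label{ex:dp}
Let $X$ be a del Pezzo surface of degree 1. Let $x,y$ be a basis of $H^0(-K_X)$ such that $\Gamma=\{x=0\}$ is a smooth elliptic curve. Since $\Gamma^2=1$, the pencil has a single base point $P$, at which $x,y$ give local coordinates.

The curve $C=n\Gamma$ is $(n-1)$-connected, with $\omega_C=\Oh_C((n-1)\Gamma)$ and $p_a(C)=\binom n2+1$. Let $S\subset C$ be defined by $\mathfrak m_P^{n-1}$, so that $\deg S=\binom n2$. The $n$ monomials of degree $n-1$ in $x,y$ restrict to independent sections of $\sI_S\omega_C$, because $H^0(X,\Oh_X(-\Gamma))=0$. One of them, $y^{n-1}$, is generically invertible. So $S$ is subcanonical and
$$\cliff(\sI_S\omega_C)\le\binom n2-2(n-1).$$
For $n=3$ and $n=4$ the right hand side is $-1$ and $0$. By Remark \ref{rem:low} the first bound of Theorem A is attained in both cases.

Since $C_{\rm red}$ is smooth and irreducible, hypotheses (b) and (c) of \cite[Theorem A]{FT} hold. For $n=3$, however,
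$$h^0(\sI_S\omega_C)=3>\tfrac52=p_a(C)-\tfrac12\deg S.$$
The step of \cite{FT} that fails here is Lemma 3.4: the restriction of $H^0(\sI_S\omega_C)$ to $2\Gamma$ has rank 2, not 1. For $n=4$ a nontrivial cluster gives equality on a 3-connected curve which has no finite morphism of degree 2 to $\proj^1$. So the list of equality cases in that theorem is incomplete too.
\end{example}

\begin{example}\label{ex:nongor}
Let $\Gamma$ be an integral curve with $p_a(\Gamma)\ge1$, and let $P\in\Gamma$ be a point of embedding dimension $N$. Glue $n\ge2$ copies of $\Gamma$ at $P$ to a reduced curve $C$, whose functions near the glued point are the tuples $(f_1,\dots,f_n)$ with
$$f_1(P)=\dots=f_n(P),\qquad\sum_i df_i(P)=0\ \text{ in }\mathfrak m_P/\mathfrak m_P^2.$$
These are $n-1+N$ linear conditions. On a subcurve with $j<n$ components only the $j-1$ conditions on the values survive. So any two complementary subcurves $B,B'$ meet in a scheme of length
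$$\chi(\Oh_B)+\chi(\Oh_{B'})-\chi(\Oh_C)=N+1,$$
which is as large as we please. On the other hand, the direct sum of the dualizing sheaves of the components is subcanonical, with Clifford index
$$(n-1+N)-2(n-1)=N+1-n.$$
This is negative for $n>N+1$.
\end{example}

\begin{example}\label{ex:elliptic}
In the previous example take $\Gamma$ smooth, so that $N=1$, and take $n=5$. The singularity is an elliptic 5-fold point. It has $\delta=5$, and its conductor has colength 10 in the normalization, so $C$ is Gorenstein. By (\ref{eq:link}), $C$ is 2-connected.

Let $t$ be a local parameter at $P$, and let $c_1,\dots,c_5$ be nonzero constants with sum zero. The local equation $f=(c_1t,\dots,c_5t)$ defines a Cartier divisor $S$ of degree 5 supported at the singular point. Let $\xi$ be a nonzero regular differential on $\Gamma$. Near the singular point $(c_i^2\xi)_i/f=(c_i\xi/t)_i$ has at most simple poles, with residues adding up to zero, so it lies in $\omega_C$. Hence $(c_i^2\xi)_i$ is a section of $\sI_S\omega_C$, and $S$ is subcanonical. In particular $\Oh_C(S)$ satisfies the degree hypothesis of Theorem C.

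Every tuple of constants $(a_i)$ with $\sum a_ic_i=0$ is a section of $\Oh_C(S)$. Therefore
$$h^0(\Oh_C(S))\ge4>\tfrac12\deg S+1.$$
\end{example}

\begin{example}\label{ex:gg}
Let $X$ be an elliptic curve, $T$ an effective divisor of degree 4, and $N=\Oh_X(-T)$. Let $E$ be the direct sum of two stable bundles of rank 2 and degree $-3$, and let $E'=E^\vee\otimes N$. Define $\pi\colon C\to X$ by
$$\Oh_C=\Oh_X\oplus E\oplus E'\oplus N,$$
where the only nonzero product among the last three summands is the pairing $E\otimes E'\to N$. This pairing is perfect, so $C$ is Gorenstein with $\omega_C=\pi^*N^{-1}$. We have $p_a(C)=21$.

The ideal of any proper subcurve contains the socle $N$. So the proper generically Gorenstein subcurves are $X$, with $\theta(X)=4$, and the ribbons $B$ with $\Oh_B=\Oh_X\oplus Q$, where $Q$ is an invertible quotient of $E\oplus E'$. The bundles $E$ and $E'$ are semistable of slopes $-\frac32$ and $-\frac52$, so $\deg Q\ge-2$ and $\theta(B)=8+2\deg Q\ge4$. Thus $C$ is 4-connected in the sense of \cite{CFHR}.

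The ideal $\sI_S=\Oh_X(-T)\oplus E\oplus E'(-T)\oplus N$ defines a cluster of degree 20. It is subcanonical, being contained in the canonical divisor $\pi^*T$. Since $\pi_*(\sI_S\omega_C)=\Oh_X\oplus E(T)\oplus E'\oplus\Oh_X$, we find
$$h^0(\sI_S\omega_C)=12>11=p_a(C)-\tfrac12\deg S.$$
This agrees with Theorem A: the subcurve with structure sheaf $\Oh_X\oplus E'$, which is not generically Gorenstein, has $\theta=0$.
\end{example}

\end{document}
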